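\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,{\rm d}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Inverse of Infinite Hankel Moment Matrices in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the real line a moment problem is indeterminate exactly when its Hankel matrix $\cH$ is bounded below, and the reproducing kernel converges either on all of $\C$ or on no open set. We show that both principles fail in every dimension $d\ge2$. There is a determinate measure on $\R^d$, with a positive smooth density, whose Hankel matrix dominates any prescribed diagonal matrix. Its kernel is entire, and the coefficient matrix $\cA$ of the kernel satisfies $\cA\cH=\mathcal I$ with absolutely convergent series. We then determine all possible domains of convergence of the kernel. They are the polynomially convex open subsets of $\C^d$ which are invariant under conjugation, and each of them occurs for a determinate problem. Finally, we consider the lower bound with $L^r$ in place of $L^2$, and prove that $r=1$ is the only exponent for which it implies indeterminacy in all dimensions. For this we construct non-negative polynomials whose real zeros lie on no hypersurface of appreciably smaller degree.
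\end{abstract}

\subjclass[2020]{44A60; 42C05; 47B35; 32E20; 14P10}
\maketitle

\section{Introduction and summary of results}

Let $\mu$ be a positive measure on $\R^d$ with finite moments
\[
s_\alpha=\int x^\alpha\dd\mu(x),\qquad \alpha\in\mathbb N_0^d,
\]
such that no non-zero polynomial vanishes on its support. We do not normalize $s_0$. The moment problem is called determinate if no other positive measure on $\R^d$ has these moments.

The Hankel matrix $\cH=\{s_{\alpha+\beta}\}$ has positive definite sections $\cH_N$, indexed by $|\alpha|,|\beta|\le N$, with smallest eigenvalues $\lambda_N$. Let $(P_\gamma)$ be the real orthonormal polynomials obtained from the monomials, ordered by increasing degree. Then $\cH_N^{-1}=\{a_{\alpha,\beta}(N)\}$, where
\[
\sum_{|\gamma|\le N}P_\gamma(z)P_\gamma(w)=\sum_{|\alpha|,|\beta|\le N}a_{\alpha,\beta}(N)z^\alpha w^\beta .
\]
Put $c_\alpha=\lim_N a_{\alpha,\alpha}(N)^{1/2}$. When these numbers are finite, $\cH_N^{-1}$ converges entrywise to a matrix $\cA=\{a_{\alpha,\beta}\}$. The \emph{domain of convergence} $\Omega(\mu)$ is the largest open subset of $\C^d$ on which
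\[
K(z)=\sum_\gamma|P_\gamma(z)|^2
\]
is locally bounded.

For $d=1$ these objects are governed by two theorems. The classical one says that $\Omega(\mu)=\C$ in the indeterminate case and $\Omega(\mu)=\varnothing$ in the determinate case, see \cite{Ak}. The other, due to Berg, Chen and Ismail \cite{BCI}, says that indeterminacy is equivalent to $\inf\lambda_N>0$. Building on them, Berg and Szwarc showed that $\cA$ is of trace class in the indeterminate case \cite{BS1}, and gave conditions under which it is an inverse of $\cH$ in the sense of matrix multiplication \cite{BS2}. Thus, on the line, this way of inverting $\cH$ is available only for indeterminate problems.

For $d\ge2$ the theory of determinacy is far less complete; see Fuglede \cite{Fu}, Putinar and Schm\"udgen \cite{PS}, and Kimsey and Putinar \cite{KP}. Indeterminacy does not imply $\inf\lambda_N>0$, as the product of an indeterminate and a determinate measure shows. The converse implication is the substantial one, since it would be a test for non-uniqueness in terms of finite matrices. The work closest to ours is that of Roybal \cite{Ro}. He characterized the existence of the reproducing kernel by smallest eigenvalues of Hankel forms, and proved that it implies indeterminacy for a special class of measures. To our knowledge the general implication has remained undecided, and the possible sets $\Omega(\mu)$ have not been described. We settle both questions.

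The last two of the following properties are the analogues of those in \cite{BS2}. We write $p=\sum p_\alpha x^\alpha$.

\begin{defn}\label{def}
The measure $\mu$ has property
\begin{itemize}
\item[(b$_r$)] if there is $c>0$ such that $\|p\|_{L^r(\mu)}\ge c\,(\sum p_\alpha^2)^{1/2}$ for all real polynomials $p$; here $1\le r<\infty$,
\item[(aci)] if $\cA$ exists and $\sum_\beta a_{\alpha,\beta}s_{\beta+\gamma}=\delta_{\alpha,\gamma}$ for all $\alpha,\gamma$, with absolute convergence,
\item[(cs*)] if all $c_\beta$ are finite and $\sum_\beta c_\beta|s_{\beta+\gamma}|<\infty$ for all $\gamma$.
\end{itemize}
\end{defn}

Property (b$_2$) means that $\inf\lambda_N>0$. Our first result says that no lower bound on $\cH$, however strong, forces indeterminacy.

\begin{thm}\label{main1}
Let $d\ge2$ and let $(M_\alpha)$ be arbitrary positive numbers. There is a determinate measure $\mu$ on $\R^d$, with a strictly positive $C^\infty$ density, such that
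\begin{itemize}
\item[(i)] $\sum s_{\alpha+\beta}v_\alpha v_\beta\ge\sum M_\alpha v_\alpha^2$ for all finite real sequences $(v_\alpha)$,
\item[(ii)] $\Omega(\mu)=\C^d$ and $\cA$ is of trace class,
\item[(iii)] properties {\rm(cs*)} and {\rm(aci)} hold.
\end{itemize}
\end{thm}

This is deduced from Theorem~\ref{thm:construction}.

\begin{cor}\label{cor}
For the determinate measure $\mu$ of Theorem~\ref{main1} the following holds.
\begin{itemize}
\item[(i)] The closure of the polynomials in $L^2(\mu)$ consists of restrictions of entire functions.
\item[(ii)] The image of $\mu$ under every non-constant real polynomial is an indeterminate measure on $\R$.
\end{itemize}
Moreover, given the Hankel matrix $\cH'$ of any moment problem on $\R^d$, one can choose $\mu$ so that $\cH-\cH'$ is positive semidefinite.
\end{cor}

Berg and Thill \cite{BT} answered a question of Challifour and Devinatz by finding determinate measures on $\R^d$ for which the polynomials are not dense in $L^2$. Their measures are carried by sequences of spheres. Part (i) gives examples with a positive smooth density. Part (ii) contrasts with Petersen's theorem \cite{Pe} that a measure with determinate marginals is determinate.

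We turn to the domain of convergence. The polynomial hull of a compact set $S\subset\C^d$ is
\[
\widehat S=\{z:\ |p(z)|\le\max_S|p|\text{ for all complex polynomials }p\}.
\]
An open set $\Omega$ is \emph{polynomially convex} if $\widehat S\subset\Omega$ for all compact $S\subset\Omega$. A set is \emph{symmetric} if it is invariant under $z\mapsto\bar z$.

\begin{thm}\label{main2}
Let $d\ge2$. For an open set $\Omega\subset\C^d$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Omega=\Omega(\mu)$ for some measure $\mu$ on $\R^d$,
\item[(ii)] $\Omega=\Omega(\mu)$ for some determinate measure $\mu$ on $\R^d$,
\item[(iii)] $\Omega$ is symmetric and polynomially convex.
\end{itemize}
\end{thm}

This follows from Proposition~\ref{prop:necessary} and Theorem~\ref{thm:domain}. The set $\Omega$ may be bounded, disconnected, or disjoint from $\R^d$.

Theorem~\ref{main1} is possible because $\cH$ records the integrals of squares, whereas determinacy depends on all non-negative polynomials. Hilbert's discovery that the two classes differ was used in \cite{BCJ,Sc} to obtain positive definite sequences without a representing measure. We use it for uniqueness, in a quantitative form. Let $G\not\equiv0$ be a non-negative polynomial on $\R^d$ with at least one real zero, and let $v(G)$ be the least degree of a non-zero polynomial vanishing at all real zeros of $G$. Define
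\[
\theta_d=\inf_G\frac{\deg G}{v(G)}\ge1 .
\]
For a sum of squares the quotient is at least $2$.

\begin{thm}\label{main3}
\quad
\begin{itemize}
\item[(i)] In every dimension, {\rm(b$_1$)} implies indeterminacy.
\item[(ii)] If $r>\theta_d$, then some determinate measure on $\R^d$ with a strictly positive $C^\infty$ density has property {\rm(b$_r$)}.
\item[(iii)] The sequence $(\theta_d)$ is non-increasing, $\theta_1=2$, $\theta_2\le3/2$, and $\theta_d\to1$ as $d\to\infty$.
\end{itemize}
Hence $r=1$ is the only exponent for which {\rm(b$_r$)} implies indeterminacy in all dimensions.
\end{thm}

This follows from Lemmas~\ref{lem:L1} and~\ref{lem:Robinson} and Theorems~\ref{thm:construction} and~\ref{thm:theta}. For $d=1$ the bound in (ii) is sharp by \cite{BCI}. The same exponent $2$ is the threshold in the density theorems of Berg and Christensen \cite{BC}.

Our measures are built by placing small masses further and further out. This device goes back to the work of Boas \cite{Bo} and P\'olya on signed moment problems. The point here is that the masses are placed on the zeros of non-negative polynomials which are not sums of squares. Section~\ref{s2} contains a determinacy criterion adapted to this, and Section~\ref{s3} provides the polynomials. The measures are constructed in Sections~\ref{s4} and~\ref{s5}. Section~\ref{s6} treats large dimensions and is independent of these constructions.

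\section{Preliminaries}\label{s2}

Let $\cP$ denote the real polynomials on $\R^d$ and $\cP_N$ those of degree at most $N$. We write $\|p\|_{r,\mu}$ for the norm in $L^r(\mu)$, and $|x|$ for the Euclidean norm. A set $Y$ is a \emph{set of uniqueness} for a space of polynomials if only the zero element of the space vanishes on $Y$. For a finite-dimensional space, every set of uniqueness contains a finite one.

If $b_{\alpha,\gamma}$ is the coefficient of $x^\alpha$ in $P_\gamma$, then $a_{\alpha,\beta}(N)=\sum_{|\gamma|\le N}b_{\alpha,\gamma}b_{\beta,\gamma}$. Hence $|a_{\alpha,\beta}(N)|\le c_\alpha c_\beta$, and $\cA$ exists when all $c_\alpha$ are finite. Expansion in the system $(P_\gamma)$ gives
\begin{equation}\label{extremal}
c_\alpha=\sup_{\|p\|_{2,\mu}\le1}|p_\alpha|,\qquad K(z)=\sup_{\|p\|_{2,\mu}\le1}|p(z)|^2,
\end{equation}
where complex polynomials are admitted in the second supremum. Restricting it to real polynomials changes it by a factor of at most $2$.

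\begin{lem}\label{lem:aci}
Suppose that $\mu$ has unbounded support and that
\[
\int\sum_\alpha c_\alpha|x|^{|\alpha|}(1+|x|)^j\dd\mu(x)<\infty\qquad\text{for all }j\ge0 .
\]
Then {\rm(cs*)} and {\rm(aci)} hold, $\Omega(\mu)=\C^d$, and $\cA$ is of trace class.
\end{lem}

\begin{proof}
Taking $j=|\gamma|$ gives (cs*). For large $N$ we have
\[
\sum_{|\beta|\le N}a_{\alpha,\beta}(N)s_{\beta+\gamma}=\delta_{\alpha,\gamma},
\]
and the terms are dominated by $c_\alpha c_\beta|s_{\beta+\gamma}|$. Letting $N\to\infty$ gives (aci). Since the support is unbounded, $\sum c_\alpha\rho^{|\alpha|}<\infty$ for every $\rho>0$. The remaining claims follow from $K(z)^{1/2}\le\sum c_\alpha|z^\alpha|$ and from the fact that the positive semidefinite matrix $\cA$ has trace $\sum c_\alpha^2$.
\end{proof}

A measure with exponential moments is determinate because its Fourier transform is the sum of its Taylor series. The next lemma allows this argument to be applied after multiplication by non-negative polynomials.

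\begin{lem}\label{lem:det}
Let $\mu$ have finite moments. Suppose that $g_n$ are non-negative polynomials tending pointwise to $1$, that
\begin{equation}\label{hn}
h_n(x)=\frac{(n|x|)^{2m_n}}{(2m_n)!}
\end{equation}
for some positive integers $m_n$, and that
\[
\limsup_{n\to\infty}\int(1+h_n)g_n\dd\mu\le s_0 .
\]
Then $\mu$ is determinate.
\end{lem}

\begin{proof}
Let $\nu$ be a positive measure with the same moments. It satisfies the same hypothesis. By Fatou's lemma $\liminf\int g_n\dd\nu\ge s_0$. Therefore $\int g_n\dd\nu\to s_0$ and $\int h_ng_n\dd\nu\to0$. By Scheff\'e's lemma $g_n\to1$ in $L^1(\nu)$.

Let $E_n(t)$ be the Taylor polynomial of ${\rm e}^{{\rm i}t}$ of degree $2m_n-1$. For $\xi\in\R^d$ and $n\ge|\xi|$ we have $|{\rm e}^{{\rm i}\xi\cdot x}-E_n(\xi\cdot x)|\le h_n(x)$. Consequently
\[
\int{\rm e}^{{\rm i}\xi\cdot x}\dd\nu(x)=\lim_{n\to\infty}\int E_n(\xi\cdot x)g_n(x)\dd\nu(x),
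\]
and the right-hand side depends only on the moments.
\end{proof}

The following observation is a standard use of duality.

\begin{lem}\label{lem:L1}
Property {\rm(b$_1$)} implies indeterminacy.
\end{lem}

\begin{proof}
Choose $y\in(-1,1)^d$ with $\mu(\{y\})=0$. By the Cauchy--Schwarz inequality and (b$_1$), $|p(y)|\le C\|p\|_{1,\mu}$ on $\cP$. Hence there is a real $g\in L^\infty(\mu)$ with $p(y)=\int pg\dd\mu$ for all $p$. For small $\varepsilon>0$ the measure $\mu+\varepsilon(\delta_y-g\mu)$ is positive, has the same moments as $\mu$, and has an atom at $y$.
\end{proof}

\begin{prop}\label{prop:necessary}
The set $\Omega(\mu)$ is symmetric and polynomially convex.
\end{prop}

\begin{proof}
Symmetry holds because the $P_\gamma$ are real. Let $S\subset\Omega(\mu)$ be compact. There are $\delta,C>0$ such that $K(z+w)\le C^2$ for $z\in S$ and $|w|\le\delta$. For $\zeta\in\widehat S$, $|w|\le\delta$ and any complex polynomial $p$ we get
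\[
|p(\zeta+w)|\le\max_{z\in S}|p(z+w)|\le C\|p\|_{2,\mu}.
\]
By \eqref{extremal}, $K$ is bounded near $\zeta$.
\end{proof}

\section{Non-negative polynomials with many zeros}\label{s3}

Suppose that a non-zero non-negative form of degree $T$ in $d+1$ variables has real zeros forming a set of uniqueness for the forms of degree $v-1$. Choose finitely many zeros with this property and a linear form vanishing at none of them. Restricting to the hyperplane on which the linear form equals $1$, we obtain
\begin{equation}\label{forms}
\theta_d\le T/v .
\end{equation}

\begin{lem}\label{lem:Robinson}
The sequence $(\theta_d)$ is non-increasing, $\theta_1=2$ and $\theta_2\le3/2$.
\end{lem}

\begin{proof}
If $G$ is regarded as a polynomial in more variables, $v(G)$ does not change, as one sees by fixing the new variables. In one variable all real zeros of $G$ are multiple, so $\theta_1\ge2$, with equality because of $G=x^2$.

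For $d=2$ we use Robinson's form \cite{Rb},
\[
x^2(x^2-y^2)(x^2-z^2)+y^2(y^2-z^2)(y^2-x^2)+z^2(z^2-x^2)(z^2-y^2),
\]
which is non-negative by Schur's inequality. It vanishes at the eight points $(x,y,1)$ with $(x,y)\in\{-1,0,1\}^2\setminus\{0\}$ and at $(1,\pm1,0)$. We recall why no cubic form vanishes at these ten points. On $z=1$ such a form can be written
\[
a\,x(x^2-1)+b\,y(y^2-1)+p(x,y),
\]
where $p$ has degree at most $2$ in each variable and total degree at most $3$. The eight points force $p$ to be a multiple of $(1-x^2)(1-y^2)$, hence $p=0$. The last two points give $a\pm b=0$. Now use \eqref{forms} with $T=6$ and $v=4$.
\end{proof}

\begin{lem}\label{lem:pullback}
Let $r>\theta_d$. There are positive integers $T,v$ with $T<rv$ and the following property. For each $k\ge1$ there are a non-negative $G\in\cP_{kT}$ with $G(0)=1$ and a finite set $Y$ of real zeros of $G$ which is a set of uniqueness for $\cP_{kv-1}$.
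\end{lem}

\begin{proof}
Choose $G_0$ with $T=\deg G_0$, $v=v(G_0)$ and $T<rv$. Let $Z$ be a finite set of real zeros of $G_0$ which is a set of uniqueness for $\cP_{v-1}$. Let $\tau$ be the Chebyshev polynomial of degree $k$, multiplied by a constant larger than $\max_{\zeta\in Z}|\zeta|$. Put
\[
\Phi(x)=(\tau(x_1),\dots,\tau(x_d)),\qquad G=G_0\circ\Phi,\qquad Y=\Phi^{-1}(Z).
\]
For $\zeta\in Z$ the set $\Phi^{-1}(\zeta)$ is a product of $d$ sets of $k$ real points.

For $\beta\in\{0,\dots,k-1\}^d$ the polynomial $x^\beta\Phi(x)^\gamma$ is a non-zero multiple of $x^{\beta+k\gamma}$ plus terms of lower degree. Therefore every $p\in\cP_{kv-1}$ can be written
\[
p(x)=\sum_{\beta\in\{0,\dots,k-1\}^d}x^\beta f_\beta(\Phi(x)),\qquad f_\beta\in\cP_{v-1}.
\]
If $p$ vanishes on $Y$, then for each $\zeta\in Z$ the polynomial $\sum x^\beta f_\beta(\zeta)$ vanishes on the grid $\Phi^{-1}(\zeta)$. Hence $f_\beta(\zeta)=0$ for all $\beta$ and $\zeta$, so $p=0$.

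Finally $G\not\equiv0$, since the range of $\Phi$ has interior points. A translation and a normalization give $G(0)=1$.
\end{proof}

\section{Determinate problems with invertible Hankel matrix}\label{s4}

In this section $d\ge1$ and $r>\theta_d$ are fixed. We say that a seminorm $\cN$ on $\cP$ is \emph{dominated by $\mu$ in degree $\kappa$} if
\[
\cN(p)<\|p\|_{r,\mu},\qquad 0\ne p\in\cP_\kappa .
\]
By compactness we then have $\cN\le\vartheta\|\cdot\|_{r,\mu}$ on $\cP_\kappa$ for some $\vartheta<1$.

The following lemma is one step of the construction. The added masses raise the degree of domination, but contribute nothing to the integral in Lemma~\ref{lem:det}.

\begin{lem}\label{lem:step}
Let $\mu$ satisfy $\int{\rm e}^{t|x|}\dd\mu<\infty$ for all $t$, and let $\kappa\ge0$, $n\ge1$ be integers. There exist an integer $\kappa'>\kappa$, a polynomial $h_n$ of the form \eqref{hn}, a non-negative polynomial $G$ with $G(0)=1$ and a finite set $Y\subset\R^d\setminus\{0\}$ such that
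\[
\sigma_R=R^{-r(\kappa+1/2)}\sum_{y\in Y}\delta_{Ry},\qquad F_R(x)=(1+h_n(x))\,G(x/R)
\]
have the following properties for all sufficiently large $R$.
\begin{itemize}
\item[(i)] $\deg F_R\le r\kappa'$ and $\int F_R\dd(\mu+\sigma_R)<\mu(\R^d)+2^{-n}$.
\item[(ii)] $\int(1+|x|)^{r\kappa}\dd\sigma_R=O(R^{-r/2})$.
\item[(iii)] For $p\in\cP_{\kappa'}$ and a constant $C$ independent of $p$ and $R$,
\[
\sum_\alpha|p_\alpha|R^{|\alpha|}\le CR^{\kappa+1/2}\|p\|_{r,\sigma_R}.
\]
\end{itemize}
Furthermore:
\begin{itemize}
\item[(iv)] If $\cN$ is dominated by $\mu$ in degree $\kappa$, there is $\vartheta'<1$ such that $\cN\le\vartheta'\|\cdot\|_{r,\mu+\sigma_R}$ on $\cP_{\kappa'}$ for all large $R$. In particular $\cN$ is dominated by $\mu+\sigma_R$ in degree $\kappa'$.
\end{itemize}
\end{lem}

\begin{proof}
Because of the exponential moments we can choose $m_n$ with $\int h_n\dd\mu<2^{-n}$. Take $T,v$ from Lemma~\ref{lem:pullback}. Since $T<rv$, we can choose $k$ so large that $\kappa'=kv-1$ satisfies
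\[
\kappa'>\kappa,\qquad 2m_n+kT\le r\kappa'.
\]
Let $G$ and $Y$ be given by that lemma for this $k$.

The degree bound in (i) holds by the choice of $k$. The polynomial $F_R$ vanishes on the support of $\sigma_R$, and its coefficients tend to those of $1+h_n$. This proves (i). Statement (ii) is immediate. As $Y$ is a set of uniqueness for $\cP_{\kappa'}$, we have $\sum|f_\alpha|\le C(\sum_{y\in Y}|f(y)|^r)^{1/r}$ on this space. Applied to $f(x)=p(Rx)$, this gives (iii).

For (iv), write $p=p'+p''$, where $p'$ consists of the terms of degree at most $\kappa$. By (iii), the coefficients of $p''$ are $O(R^{-1/2})\|p\|_{r,\sigma_R}$. Hence
\begin{equation}\label{split}
\begin{split}
\cN(p)&\le\vartheta\|p'\|_{r,\mu}+\cN(p'')\le\vartheta\|p\|_{r,\mu}+\|p''\|_{r,\mu}+\cN(p'')\\
&\le\big(\vartheta+O(R^{-1/2})\big)\|p\|_{r,\mu+\sigma_R}.
\end{split}
\end{equation}
By (iii), the last norm is positive when $p\ne0$.
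\end{proof}

\begin{thm}\label{thm:construction}
Let $r>\theta_d$ and let $(M_\alpha)$ be positive numbers. There are numbers $W_\alpha\ge M_\alpha$ and a determinate measure $\mu$ on $\R^d$ with a strictly positive $C^\infty$ density such that
\begin{gather}
\sum_\alpha W_\alpha|p_\alpha|\le\|p\|_{r,\mu},\qquad p\in\cP,\label{lower}\\
\int\sum_\alpha W_\alpha^{-1}|x|^{|\alpha|}(1+|x|)^j\dd\mu(x)<\infty,\qquad j\ge0.\label{upper}
\end{gather}
\end{thm}

\begin{proof}
We construct integers $0=\kappa_0<\kappa_1<\cdots$, measures $\mu_n=\mu_{n-1}+\sigma_n$, the numbers $W_\alpha$, and polynomials $F_n=(1+h_n)g_n$ with $g_n\ge0$ and $h_n$ as in \eqref{hn}. Write
\[
\cN_n(p)=\sum_{|\alpha|\le\kappa_n}W_\alpha|p_\alpha|,\qquad
\Psi_n(x)=\sum_{|\alpha|\le\kappa_n}W_\alpha^{-1}|x|^{|\alpha|},
\]
and $w_n(x)=(1+|x|)^{(r-1)\kappa_{n-1}-1}$. Put $W_0=M_0$, and let $\mu_0$ be a Gaussian measure of total mass greater than $W_0^r$. Then $\cN_0$ is dominated by $\mu_0$ in degree $0$.

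For $n\ge1$ the measure $\sigma_n$ will have a smooth density with compact support in $\{|x|>n\}$, and the following will hold:
\begin{itemize}
\item[(A)] $\cN_n$ is dominated by $\mu_n$ in degree $\kappa_n$;
\item[(B)] $\deg F_n\le r\kappa_n$, $|g_n-1|<1/n$ for $|x|\le n$, and $\int F_n\dd\mu_n<\mu_{n-1}(\R^d)+2^{-n}$;
\item[(C)] $\int\big(F_1+\dots+F_{n-1}+(1+|x|)^{r\kappa_{n-1}}\big)\dd\sigma_n<2^{-n}$;
\item[(D)] $\int(\Psi_n-\Psi_{n-1})w_n\dd\mu_{n-1}+\int\Psi_nw_n\dd\sigma_n<2^{-n}$.
\end{itemize}

Suppose that step $n-1$ is complete. Apply Lemma~\ref{lem:step} to $\mu_{n-1}$ and $\kappa=\kappa_{n-1}$. Put $\kappa_n=\kappa'$, $g_n(x)=G(x/R)$ and
\[
W_\alpha=R^{|\alpha|-\kappa-3/4},\qquad\kappa<|\alpha|\le\kappa_n .
\]
The new numbers $W_\alpha$ are at least $R^{1/4}$, so they exceed $M_\alpha$ for large $R$. We first check (A)--(D) with the atomic measure $\sigma_R$ in place of $\sigma_n$, for large $R$.

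By part (iii) of the lemma,
\[
\cN_n(p)-\cN_{n-1}(p)\le CR^{-1/4}\|p\|_{r,\sigma_R},\qquad p\in\cP_{\kappa_n}.
\]
Together with part (iv) this gives (A). Part (i) and $G(0)=1$ give (B). Part (ii) gives (C), since $F_1,\dots,F_{n-1}$ have degree at most $r\kappa$. The first integral in (D) is $O(R^{-1/4})$. On the support of $\sigma_R$ we have $\Psi_n=O(R^{\kappa+3/4})$ and $w_n=O(R^{(r-1)\kappa-1})$, so the second integral is $O(R^{-1/4-r/2})$.

Fix such an $R$, also so large that the atoms lie in $\{|x|>n\}$. Replace each atom by a smooth non-negative bump of the same mass, supported close to it. The inequalities (A)--(D) are strict, and (A) need only be tested on the unit sphere of $\cP_{\kappa_n}$. They therefore persist when the supports are small enough. This defines $\sigma_n$ and completes the step.

Let $\mu=\mu_0+\sum\sigma_n$. The sum is locally finite, so $\mu$ has a strictly positive smooth density. By (C) all moments are finite. Inequality \eqref{lower} follows from (A) and $\mu\ge\mu_n$. By (B) and (C),
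\[
\int F_n\dd\mu\le\mu(\R^d)+2^{1-n},
\]
so $\mu$ is determinate by Lemma~\ref{lem:det}.

Finally, fix $j$. Since $r>1$, we have $(1+|x|)^j\le w_n$ for large $n$. By (D), the increments of the increasing sequence $\int\Psi_n(1+|x|)^j\dd\mu_n$ are then less than $2^{-n}$. Monotone convergence gives \eqref{upper}.
\end{proof}

With $M_\alpha=1$ this proves Theorem~\ref{main3}(ii).

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{lem:Robinson} we may take $r=2$ in Theorem~\ref{thm:construction}. Apply it to the numbers $M_\alpha^{1/2}$. Squaring \eqref{lower} gives (i). By \eqref{extremal} and \eqref{lower} we have $c_\alpha\le W_\alpha^{-1}$. Hence \eqref{upper} and Lemma~\ref{lem:aci} give (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $K$ is locally bounded on $\C^d$, a sequence of polynomials converging in $L^2(\mu)$ converges locally uniformly on $\C^d$. This gives (i).

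Let $q\in\cP$ be non-constant, and choose $z\in\C^d$ with $q(z)={\rm i}$. For every polynomial $f$ of one variable,
\[
|f({\rm i})|^2\le K(z)\int|f\circ q|^2\dd\mu .
\]
The image measure has infinite support, and its kernel is thus finite at ${\rm i}$. It is indeterminate by the classical criterion \cite{Ak}.

For the last claim, let $(s'_\alpha)$ be the given moments and choose $\varepsilon_\alpha>0$ with sum $1$. Then
\[
\sum s'_{\alpha+\beta}v_\alpha v_\beta\le\Big(\sum|v_\alpha|\sqrt{s'_{2\alpha}}\Big)^2\le\sum\varepsilon_\alpha^{-1}s'_{2\alpha}v_\alpha^2,
\]
so it suffices to take $M_\alpha>s'_{2\alpha}/\varepsilon_\alpha$.
\end{proof}

\section{The domain of convergence}\label{s5}

In this section $d\ge2$ and $r=2$. We need a second kind of step, which leaves one chosen polynomial with bounded norm. Call $q\in\cP$ \emph{admissible} if its homogeneous part $q_0$ of highest degree is a product of pairwise non-proportional real linear forms.

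\begin{lem}\label{lem:q}
Let $S\subset\C^d$ be compact and symmetric with $\widehat S=S$, let $X\subset\R^d$ be finite, and let $z\notin S\cup X$. For any $\varepsilon,n,\kappa>0$ there is an admissible $q$ with
\[
\deg q>\kappa,\qquad q=0\text{ on }X,\qquad|q|<\varepsilon\text{ on }S,\qquad|q(z)|>n .
\]
\end{lem}

\begin{proof}
There is a complex polynomial $f$ with $|f|\le1/2$ on $S$ and $|f(z)|\ge2$. Write $f^k=f_1+{\rm i}f_2$ with $f_1,f_2\in\cP$. By the symmetry of $S$, both $f_1$ and $f_2$ are bounded by $2^{-k}$ on $S$. One of them has modulus at least $2^{k-1}$ at $z$. Multiply it by a fixed real polynomial which vanishes on $X$ but not at $z$. For large $k$ the product $q_1$ satisfies the last three conditions.

Choose an integer $D$ larger than $\kappa$, $\deg q_1$ and the cardinality of $X$. Since $d\ge2$, there are $D$ pairwise non-parallel real hyperplanes $\ell_j=0$ covering $X$. Take $q=q_1+\delta\,\ell_1\cdots\ell_D$ with $\delta>0$ small.
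\end{proof}

\begin{lem}\label{lem:hyper}
Let $\mu$ be finitely supported and let $\cN$ be dominated by $\mu$ in degree $\kappa$, say $\cN\le\vartheta\|\cdot\|_{2,\mu}$ on $\cP_\kappa$ with $\vartheta<1$. Let $q$ be admissible of degree $D>\kappa$, vanish on the support of $\mu$, and satisfy $\cN(q)<1-\vartheta$. For large $R$ there are finitely supported positive measures $\sigma_R$ such that
\begin{itemize}
\item[(i)] $\int q^2\dd(\mu+\sigma_R)=1$,
\item[(ii)] $\int(1+|x|)^{2\kappa}\dd\sigma_R\to0$ as $R\to\infty$,
\item[(iii)] $\cN$ is dominated by $\mu+\sigma_R$ in degree $D$.
\end{itemize}
\end{lem}

\begin{proof}
Let $E$ be the sum of $\cP_{D-1}$ and a complement of $\R q_0$ in the forms of degree $D$. Then $\cP_D=E\oplus\R q$, and $E$ is invariant under dilations.

Consider the real points lying on exactly one of the $D$ hyperplanes that make up $\{q_0=0\}$. They are dense in each hyperplane, so a polynomial vanishing at all of them is divisible by $q_0$. They are therefore a set of uniqueness for $E$. Choose a finite subset $U$ with the same property.

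The form $q_0$ changes sign across its hyperplane at each $u\in U$, and $R^{-D}q(Rx)\to q_0(x)$ locally uniformly. By the intermediate value theorem there are real zeros $y_u(R)$ of $q$ with $y_u(R)/R\to u$. Choose also $u_*\in\R^d$ with $q_0(u_*)\ne0$, and put
\[
\sigma_R=R^{-2\kappa-1}\sum_{u\in U}\delta_{y_u(R)}+q(Ru_*)^{-2}\delta_{Ru_*}.
\]
Then (i) is clear, and (ii) holds because $D>\kappa$.

Let $p=e+aq\in\cP_D$ with $e\in E$, $a\in\R$, and write $\|p\|=\|p\|_{2,\mu+\sigma_R}$. We have $p=e$ on the support of $\mu$ and at the points $y_u(R)$. Evaluation at the points $y_u(R)/R$ is injective on $E$, with a uniformly bounded inverse for large $R$. Applying this to $e(Rx)$ gives
\begin{equation}\label{ebound}
\sum_\alpha|e_\alpha|R^{|\alpha|}\le CR^{\kappa+1/2}\|p\|.
\end{equation}
As in \eqref{split}, it follows that $\cN(e)\le(\vartheta+O(R^{-1/2}))\|p\|$. The last atom of $\sigma_R$ gives $|p(Ru_*)|\le|q(Ru_*)|\,\|p\|$. Hence, by \eqref{ebound},
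\[
|a|\le\|p\|+\frac{|e(Ru_*)|}{|q(Ru_*)|}\le\big(1+O(R^{\kappa+1/2-D})\big)\|p\|.
\]
These estimates show that $\|p\|>0$ for $p\ne0$, and that $\cN(p)\le(\vartheta+\cN(q)+o(1))\|p\|$ uniformly in $p$. This proves (iii).
\end{proof}

\begin{thm}\label{thm:domain}
Every symmetric polynomially convex open set $\Omega\subset\C^d$, $d\ge2$, is the domain of convergence of a determinate measure on $\R^d$.
\end{thm}

\begin{proof}
By Theorem~\ref{main1} we may assume $\Omega\ne\C^d$. Let $S_n$ be the polynomial hull of
\[
\{z:\ |z|\le n,\ \operatorname{dist}(z,\C^d\setminus\Omega)\ge1/n\}.
\]
The sets $S_n$ are increasing symmetric compact subsets of $\Omega$, and their interiors cover $\Omega$. A maximum over an empty set is read as $0$. Choose a sequence $(w_n)$ in $\C^d\setminus\Omega$ such that every point of this set is the limit of a subsequence.

Start with the measure $\delta_0$, the degree $\kappa=0$ and the seminorm $\cN_0=0$. At the beginning of round $n$ we have a finitely supported measure $\nu$, a degree $\kappa$, and a seminorm $\cN_{n-1}$ dominated by $\nu$ in degree $\kappa$. The round has three parts.

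(a) Choose $\varepsilon_n>0$ so small that
\[
\cN_n(p)=\cN_{n-1}(p)+\varepsilon_n\max_{S_n}|p|
\]
is still dominated by $\nu$ in degree $\kappa$, with a constant $\vartheta<1$.

(b) Choose $z_n$ outside $S_n$ and outside the support of $\nu$, with $|z_n-w_n|<1/n$. Since $\cN_n(p)\le(\varepsilon_1+\dots+\varepsilon_n)\max_{S_n}|p|$, Lemma~\ref{lem:q} gives an admissible $q_n$ of degree greater than $\kappa$ which vanishes on the support of $\nu$ and satisfies
\[
\cN_n(q_n)<1-\vartheta,\qquad|q_n(z_n)|>n.
\]
Add to $\nu$ a measure from Lemma~\ref{lem:hyper}, and replace $\kappa$ by $\deg q_n$.

(c) Apply Lemma~\ref{lem:step} to the resulting measure and degree. Add the measure $\sigma_R$, replace $\kappa$ by $\kappa'$, and put $F_n=F_R$ and $g_n(x)=G(x/R)$. We take $R$ so large that $\cN_n$ is dominated in the new degree and $|g_n-1|<1/n$ for $|x|\le n$.

At each of the two additions, all the polynomials $q_j^2$ and $F_j$ from earlier additions have degree at most $2\kappa$, where $\kappa$ is the degree just before the addition. By part (ii) of the two lemmas we can therefore also require that the added measure gives an integral less than $2^{-n}$ to each of them and to $(1+|x|)^{2\kappa}$.

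Let $\mu$ be the increasing limit of the measures. It has finite moments, and $\|p\|_{2,\mu}>0$ for $p\ne0$. Moreover,
\[
\int F_n\dd\mu\le\mu(\R^d)+3\cdot2^{-n},\qquad\int q_n^2\dd\mu\le3 .
\]
By Lemma~\ref{lem:det}, the first inequality shows that $\mu$ is determinate. The second gives $K(z_n)\ge n^2/3$, so $K$ is unbounded near every point of $\C^d\setminus\Omega$. On the other hand, domination gives $\varepsilon_n\max_{S_n}|p|\le\|p\|_{2,\mu}$ for every $p\in\cP$ and every $n$. Hence $K$ is bounded on each $S_n$, and $\Omega(\mu)=\Omega$.
\end{proof}

\begin{rem}
Let $\Omega$ be the polydisc of radius $\rho$ about the origin. By Cauchy's estimates all $c_\alpha$ are finite, so $\cH_N^{-1}$ converges entrywise. If $\rho>1$, then $\cH$ is bounded below although the kernel is not entire. If $\rho<1$, then $\lambda_N\to0$, because (b$_2$) would put the unit polydisc inside $\Omega(\mu)$. So for $d\ge2$ property (b$_2$) is not invariant under dilations of the measure, as it is for $d=1$.
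\end{rem}

\section{Large dimensions}\label{s6}

It remains to show that $\theta_d\to1$. We first construct a multilinear form with very many isolated maxima. Random signs on a sparse system of monomials have been used to bound such forms in work on von Neumann's inequality, see \cite{GMS}. We then move the maxima into general position by a perturbation in the spirit of Hilbert's method, for which see \cite{Re}.

\begin{thm}\label{thm:theta}
For each integer $\ell\ge6$ there is a $d$ with $\theta_d\le(\ell+6)/(\ell-1)$.
\end{thm}

\begin{proof}
Put $T=2\ell^2$ and $k=T-2\ell$. Let $Q$ be a large prime and $m=\lceil Q^{6/\ell}\rceil\le Q$. The symbols $o$ and $O$ refer to $Q\to\infty$ with $\ell$ fixed.

Let $\cC\subset\mathbb F_Q^T$ be the Reed--Solomon code of all words $\omega=(f(1),\dots,f(T))$, where $f$ is a polynomial over $\mathbb F_Q$ of degree less than $k$. It has $Q^k$ words. Any $k$ coordinates determine a word, so distinct words differ in at least $2\ell+1$ places.

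There are unit vectors $b_\omega\in\R^m$, $\omega\in\cC$, whose mutual inner products have modulus at most $m^{-1/2}\log Q$. Indeed, for independent random vectors with entries $\pm m^{-1/2}$, Hoeffding's inequality shows that a given pair fails with probability at most $2\exp(-\frac12\log^2Q)$.

For $1\le i\le T$ let $\xi_{\omega,i}\in(\R^m)^Q$ have $b_\omega$ in the block with index $\omega_i$ and zeros elsewhere. For $\omega\ne\omega'$ we have
\begin{equation}\label{orth}
|\xi_{\omega,i}\cdot\xi_{\omega',i}|\le Q^{-3/\ell}\log Q\ \text{ for all }i,\qquad
\xi_{\omega,i}\cdot\xi_{\omega',i}=0\ \text{ for at least }2\ell+1\text{ values of }i.
\end{equation}
Our variable is $x=(x_1,\dots,x_T)$ with $x_i\in(\R^m)^Q$, so $x\in\R^D$ with $D=TQm$. Put
\[
t_{\omega,i}(x)=x_i\cdot\xi_{\omega,i},\qquad u_\omega=\prod_{i=1}^Tt_{\omega,i},\qquad
\Sigma=\{x:\ |x_1|=\dots=|x_T|=1\}.
\]

\emph{Step 1. There are signs $\epsilon_\omega$ such that $F=\sum\epsilon_\omega u_\omega$ satisfies, uniformly on $\Sigma$,}
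\begin{equation}\label{global}
|F(x)|\le\max_\omega|u_\omega(x)|^{1/2}+o(1).
\end{equation}

Fix $x\in\Sigma$ and let $L=\{\omega:|u_\omega(x)|>Q^{-2\ell}\}$. If $J$ is a set of at most $3TQ^{2/\ell}$ words, then by \eqref{orth} the Gram matrix of $(\xi_{\omega,i})_{\omega\in J}$ has norm $1+o(1)$. Thus
\begin{equation}\label{Bessel}
\sum_{\omega\in J}t_{\omega,i}^2\le1+o(1).
\end{equation}
In particular, for each $i$ fewer than $\lceil2Q^{2/\ell}\rceil$ words satisfy $|t_{\omega,i}|>Q^{-1/\ell}$. Every word in $L$ satisfies this inequality for some $i$, so \eqref{Bessel} applies to $J=L$. Since $|t_{\omega,i}|\le1$, the inequality of the means gives $|u_\omega|^{1/2}\le\frac14\sum_{i=1}^4t_{\omega,i}^2$. Therefore
\begin{equation}\label{large}
\sum_{\omega\in L}|u_\omega|\le(1+o(1))\max_\omega|u_\omega|^{1/2}.
\end{equation}

For the other words, let $\pi_i(j)$ be the squared norm of the $j$-th block of $x_i$. Then $\sum_j\pi_i(j)=1$ and $t_{\omega,i}^2\le\pi_i(\omega_i)$. Let $I$ run through the $T$ cyclic intervals of length $k$ in $\{1,\dots,T\}$. Each $i$ lies in $k$ of them, so
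\[
|u_\omega|^{2k/T}\le\prod_I\Big(\prod_{i\in I}\pi_i(\omega_i)\Big)^{1/T}\le\frac1T\sum_I\prod_{i\in I}\pi_i(\omega_i).
\]
The coordinates in $I$ determine the word, and summation over $\omega$ gives $\sum|u_\omega|^{2k/T}\le1$. As $2-2k/T=2/\ell$, we obtain
\[
\sum_{\omega\notin L}u_\omega^2\le(Q^{-2\ell})^{2/\ell}=Q^{-4}.
\]
For independent random signs, Hoeffding's inequality now shows that
\begin{equation}\label{small}
\Big|\sum_{\omega\notin L}\epsilon_\omega u_\omega(x)\Big|\le Q^{-1/2}
\end{equation}
fails with probability at most $2\exp(-Q^3/2)$.

The set $\Sigma$ has a $Q^{-k-1}$-net with $\exp(O(Q^2\log Q))$ points. Hence some choice of signs gives \eqref{small} at all points of the net. Passing from a point of $\Sigma$ to a nearest point of the net changes each $u_\omega$ by at most $TQ^{-k-1}$, and $F$ by at most $T/Q$. Together with \eqref{large} this proves \eqref{global}.

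We replace $\xi_{\omega,1}$ by $\epsilon_\omega\xi_{\omega,1}$. Then \eqref{orth} still holds and $F=\sum u_\omega$.

\emph{Step 2. For large $Q$ the form $P(x)=(|x|^2/T)^{T/2}-F(x)$ is non-negative. Its zeros on the sphere $\mathbb S=\{|x|^2=T\}$ are the points}
\[
z_{\omega,\eta}=(\eta_1\xi_{\omega,1},\dots,\eta_T\xi_{\omega,T}),\qquad\eta_i=\pm1,\quad\prod_i\eta_i=1,
\]
\emph{and they are non-degenerate minima of $P$ on $\mathbb S$.}

For $x\in\Sigma$ and a word $\omega$, write $x_i=t_{\omega,i}\xi_{\omega,i}+y_i$ and $\rho_\omega^2=\sum|y_i|^2$. Then
\[
|u_\omega|=\prod_i(1-|y_i|^2)^{1/2}\le{\rm e}^{-\rho_\omega^2/2}.
\]
By \eqref{global} the multilinear form $F-u_\omega$ has norm at most $3$. Expand it according to this decomposition of the $x_i$. By \eqref{orth}, the terms containing at most two of the $y_i$ vanish. Hence $|F-u_\omega|\le3\cdot2^T\rho_\omega^3$. There is thus a $\rho_0>0$, depending only on $T$, such that
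\[
|F(x)|\le1-\rho_\omega^2/4\qquad\text{if }\rho_\omega\le\rho_0 .
\]
If instead $\rho_\omega>\rho_0$ for all $\omega$, then \eqref{global} gives $|F(x)|\le{\rm e}^{-\rho_0^2/4}+o(1)<1$. So $F\le1$ on $\Sigma$, and equality holds exactly at the points $z_{\omega,\eta}$.

For $x\in\mathbb S$ with all $x_i\ne0$, put $\hat x=(x_i/|x_i|)_i\in\Sigma$. Then
\[
P(x)=\Big(1-\prod_i|x_i|\Big)+\big(1-F(\hat x)\big)\prod_i|x_i| .
\]
Both terms are non-negative, and the first vanishes only on $\Sigma$. Near $\Sigma$ the first term is at least a positive multiple of $\sum(|x_i|-1)^2$. Near $z_{\omega,\eta}$ the second is at least a positive multiple of $\rho_\omega(\hat x)^2$. Since $P=1$ at the remaining points of $\mathbb S$, Step 2 is proved.

\emph{Step 3. Removal of the superfluous zeros.} Let $z_\omega=z_{\omega,(1,\dots,1)}$, and consider the forms of degree $T$
\[
B_\omega=-\sum_{i<j}(t_{\omega,i}-t_{\omega,j})^2\prod_{l\ne i,j}t_{\omega,l}.
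\]
The form $B_\omega$ vanishes together with its gradient at $\pm z_\omega$. By \eqref{orth} it does so too at every $z_{\omega',\eta}$ with $\omega'\ne\omega$. Furthermore,
\[
B_\omega(z_{\omega,\eta})=\sum_{i<j}(2-2\eta_i\eta_j),
\]
which is positive unless all $\eta_i$ are equal. For small $\delta>0$ the form $P_1=P+\delta\sum B_\omega$ is therefore non-negative. Its only zeros on $\mathbb S$ are the points $\pm z_\omega$, and they are non-degenerate minima.

\emph{Step 4. General position.} The map $f\mapsto(\nabla f(z_\omega))_{\omega\in\cC}$ from the forms of degree $T$ to $(\R^D)^{\cC}$ is onto. To see this, let $\Lambda$ be a linear form and $f=\Lambda\prod_{i\ge2}t_{\omega,i}$. By \eqref{orth}, $\nabla f(z_{\omega'})=0$ for $\omega'\ne\omega$. If also $\nabla f(z_\omega)=0$, then Euler's identity gives $\Lambda(z_\omega)=0$, and then $\nabla\Lambda=0$. So $\Lambda\mapsto\nabla f(z_\omega)$ is injective, hence onto $\R^D$.

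Surjectivity persists, with a uniformly bounded right inverse, when the $z_\omega$ are replaced by nearby points $\zeta_\omega\in\mathbb S$. Hence there are forms $P_\zeta$ of degree $T$ with $\nabla P_\zeta(\zeta_\omega)=0$ for all $\omega$, and with $P_\zeta\to P_1$ as $\zeta_\omega\to z_\omega$. By Euler's identity $P_\zeta(\zeta_\omega)=0$.

When the $\zeta_\omega$ are close enough to the $z_\omega$, the form $P_\zeta$ is non-negative. Indeed, in a fixed small chart of $\mathbb S$ about $z_\omega$ it is strictly convex and has the critical point $\zeta_\omega$. The same holds about $-z_\omega$ because $T$ is even. Outside these charts it is positive because $P_1$ is.

Let $v=\lceil k\ell/(\ell+6)\rceil$, so that $(v-1)(1+6/\ell)<k$. The forms of degree $v-1$ make up a space of dimension at most
\[
D^{v-1}\le\big(2TQ^{1+6/\ell}\big)^{v-1}\le Q^k
\]
for large $Q$. No non-zero form vanishes on an open subset of $\mathbb S$. We can therefore choose the $Q^k$ points $\zeta_\omega$ one at a time so that each lowers the dimension of the space of such forms vanishing at the chosen points, until this dimension is $0$. By \eqref{forms},
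\[
\theta_{D-1}\le\frac Tv\le\frac{T(\ell+6)}{k\ell}=\frac{\ell+6}{\ell-1}.\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:Robinson} this proves Theorem~\ref{main3}(iii).

\begin{rem}
For fixed $d\ge2$ we have not determined the supremum of the exponents $r$ for which (b$_r$) implies indeterminacy. It lies between $1$ and $\theta_d$, and we do not know whether it equals $\theta_d$, as it does for $d=1$. The densities in Theorem~\ref{main1} have narrow peaks. Whether (b$_2$) implies indeterminacy for densities with a Lipschitz logarithm is not decided by our construction.
\end{rem}

\end{document}
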